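\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Asymptotics for Toeplitz determinants: the complete transition from two jumps to a gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the large $n$ asymptotics, including the multiplicative constant, of Toeplitz determinants whose symbol is a smooth function multiplied by a factor $s$ on an arc of the unit circle. The result is uniform in $s\in[0,1]$ and in the length of the arc, provided that the arc and its complement are long compared with $1/n$. It connects the formulas of Szeg\H{o}, Fisher--Hartwig and Widom, and it establishes the elliptic behavior predicted by Charlier and Claeys. As applications, we obtain precise large deviations for the number of CUE eigenvalues on an arc, and a closed formula for the transition asymptotics of the sine kernel determinant.
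\end{abstract}

\section{Introduction}

Let $D_n(f)=\det(f_{j-k})_{j,k=0}^{n-1}$, where $f_j$ are the Fourier coefficients of a function $f$ on the unit circle $S_1$. For $\theta_0\in(0,\pi)$, put $\gamma=\{e^{i\theta}:|\theta|\le\theta_0\}$ and $\gamma^c=S_1\setminus\gamma$. This paper is about the symbols
\begin{equation}
f(z)=e^{W(z)}\times\begin{cases}1,& z\in\gamma,\\ s,& z\in\gamma^c,\end{cases}\qquad 0\le s\le1,
\end{equation}
and we write $D_n(s,\theta_0,W)$ for the determinant.

For fixed parameters the asymptotics are classical. We recall them for $W=0$. If $s=0$, Widom \cite{Widom} showed that
\begin{equation}\label{widom}
\ln D_n=n^2\ln\sin\tfrac{\theta_0}2-\tfrac14\ln\big(n\cos\tfrac{\theta_0}2\big)+\tfrac1{12}\ln2+3\zeta'(-1)+o(1);
\end{equation}
see \cite{Kra} for $\theta_0\to\pi$. If $s=e^{-v}>0$, the symbol has two Fisher--Hartwig singularities, and \cite{Basor,DIK}
\begin{equation}\label{FH}
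\ln D_n=-nv\Big(1-\frac{\theta_0}\pi\Big)+\frac{v^2}{2\pi^2}\ln(2n\sin\theta_0)+4\ln\Big|G\Big(1+\frac{iv}{2\pi}\Big)\Big|+o(1),
\end{equation}
where $G$ is the Barnes function.

Charlier and Claeys \cite{CC1} studied the passage from one formula to the other. For analytic $W$, and $\theta_0$ bounded away from $0$ with $n(\pi-\theta_0)$ large, they proved that
\[
\ln D_n(s,\theta_0,W)=\ln D_n(0,\theta_0,W)+o(1)\qquad\text{if }s\le e^{-nx_c},\qquad x_c=-2\ln\tan\tfrac{\theta_0}4,
\]
and they predicted that elliptic $\theta$-functions appear for larger $s$. In \cite{CC2} they found $\lim n^{-2}\ln D_n(e^{-nx},\theta_0,0)$ for $0\le x\le x_c$, and left the lower order terms open. Expansions involving $\theta$-functions are known for general multi-cut ensembles \cite{BG,CFWW}. They require a non-degenerate support, whereas here the support degenerates at both ends of the range of $s$. The closest earlier results concern the sine kernel limit and are described in Application 2.

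We obtain the asymptotics for all $s$ and $\theta_0$. The large parameter is
\[
N=n\sin\theta_0 .
\]
Put $a=\cos\theta_0$. For $b\in[-1,1]$ define
\begin{align}
&Q(\theta)=\frac{\cos\theta-b}{\cos\theta-a},\qquad d\mu=\frac1{2\pi}\sqrt{\max(Q,0)}\,d\theta,\qquad \Omega=\mu(\gamma^c),\qquad x=\int_{\theta_0}^{\arccos b}\sqrt{-Q}\,d\theta,\\
&m=\frac{(1+b)(1-a)}{(1-b)(1+a)},\qquad \cF=-\int_0^x\Omega\,dx,\qquad \cE=-\ln\sin\frac{\theta_0}2-\int_0^\Omega x\,d\Omega .
\end{align}
As $b$ increases from $-1$ to $a$, $m$ increases from $0$ to $1$, $\Omega$ increases from $0$ to $1-\theta_0/\pi$, and $x$ decreases from $x_c$ to $0$. Let $K(m)$ be the complete elliptic integral with parameter $m$ (the squared modulus). With primes denoting $b$-derivatives,
\begin{equation}\label{ell}
\Omega'=\frac{\Re K(m)}{\pi\sqrt{(1+a)(1-b)}},\qquad x'=-\frac{K(1-m)}{\sqrt{(1+a)(1-b)}},\qquad\text{and we set }\ \tau=-\frac{2\pi i\,\Omega'}{x'} .
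\end{equation}
The real part matters only for $b>a$. We write $\vartheta(z|\tau)=\sum_{j\in\mathbb Z}e^{i\pi j^2\tau+2\pi ijz}$.

Given $s=e^{-v}$, \emph{we fix $b$ by the equation $nx=v$}, and we take $b=-1$ if $v>nx_c$. Put
\begin{align}
&\mathcal B(v)=\Big|G\Big(1+\frac{iv}{2\pi}\Big)\Big|^4\,\Big|\frac v{2\pi}\Big|^{v^2/(2\pi^2)}e^{-3v^2/(4\pi^2)},\\
&\mathcal C_n=\Big(\frac\pi2\Big)^{1/6}\Big(\frac x{a-b}\Big)^{1/3}\frac{\mathcal B(v)\,e^{n^2\cF}}{|x'|^{1/2}(1-b^2)^{1/12}},\label{Cn}\\
&\widehat P_k=\frac{G(k+1)\,e^{3k^2/4}}{(2\pi)^{k/2}k^{k^2/2}}\Big(\frac k{1-b^2}\Big)^{1/12}\frac{e^{3\zeta'(-1)-n^2\cE}}{(2n(a-b))^{1/3}\sqrt{\Omega'}}\ \bigg|_{n\Omega=k}.\label{Pk}
\end{align}
In \eqref{Pk}, $b$ is instead determined by $n\Omega=k$. The values at $v=0$ and $k=0$ are defined by continuity.

The function $W$ enters through $\av W=\int W\,d\mu$ and two quadratic forms. Let $\rho_l$ be the Taylor coefficients of $\big((1-2az+z^2)/(1-2bz+z^2)\big)^{1/2}$, and define
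\begin{align}
&h(\theta)=-i\sum_{j\ge1}\sum_{l\ge0}\rho_l\big(W_{j+l}e^{ij\theta}-W_{-j-l}e^{-ij\theta}\big),\qquad \delta=\frac{h(\theta_0)-h(-\theta_0)}2,\label{h}\\
&\Sigma=\iint\bigg(\frac{h(\theta)-h(\phi)}{2\sin\frac{\theta-\phi}2}\bigg)^2d\mu(\theta)d\mu(\phi),\qquad \Sigma_x=\Sigma+\delta^2\,\partial_{\theta_0}^2\cF\big|_x,\qquad \Sigma_\Omega=\Sigma-\delta^2\,\partial_{\theta_0}^2\cE\big|_\Omega .\nonumber
\end{align}

\begin{theorem}\label{main}
Fix $\epsilon\in(0,\frac12)$, and let $W$ be real-valued and range over a bounded subset of $C^7(S_1)$. As $N\to\infty$, the following holds uniformly for $\theta_0\in(0,\pi)$ and $s\in[0,1]$.
\begin{itemize}
\item[(a)] If $m\ge\epsilon$, then
\begin{equation}\label{thmA}
D_n(s,\theta_0,W)=\mathcal C_n\,e^{n\av W+\frac12\Sigma_x}\bigg[\vartheta\Big(n\Omega-\frac{\av W'}{x'}\,\Big|\,\tau\Big)+\bigO(N^{-1})\bigg].
\end{equation}
\item[(b)] If $m\le1-\epsilon$, then, with sums over the integers $k\ge0$ such that $|k-n\Omega|\le\ln N$,
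\begin{equation}\label{thmB}
D_n(s,\theta_0,W)=e^{n\av W+\frac12\Sigma_\Omega}\bigg[\sum_ks^k\widehat P_k\,e^{(k-n\Omega)\av W'/\Omega'}+\bigO(N^{-1})\sum_ks^k\widehat P_k\bigg].
\end{equation}
\end{itemize}
For complex-valued $W$, both formulas hold with $\bigO(N^{-1+\epsilon})$ in place of $\bigO(N^{-1})$.
\end{theorem}

\begin{remark}
Every $s\in[0,1]$ falls under (a) or (b). For real $W$ the error terms are relative errors, so that $\ln D_n$ is determined up to $\bigO(1/N)$. The case $s>1$ is covered too, because $D_n(s,\theta_0,W)=s^nD_n(1/s,\pi-\theta_0,W(-\,\cdot))$. The theorem says nothing when $N$ is bounded; in that regime Painlev\'e V transcendents appear \cite{CK}.
\end{remark}

\begin{remark}
For $s=1$, \eqref{thmA} is the strong Szeg\H{o} theorem, and for fixed $s$ and $W=0$ it reduces to \eqref{FH}. For $s=0$, \eqref{thmB} has a single term, and $\ln\widehat P_0$ is the expression in \eqref{widom}. None of these formulas is used in the proof.
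\end{remark}

\begin{remark}\label{threshold}
The exact threshold for Widom's asymptotics is
\[
s_c=\frac{4\sqrt{\pi n\cos(\theta_0/2)}}{\sin(\theta_0/2)}\,e^{-nx_c}.
\]
Indeed, for $s=\bigO(s_c)$ we have $D_n(s,\theta_0,0)/D_n(0,\theta_0,0)=1+(1+\bigO(N^{-1}))\,s/s_c$, and for general $W$ and $s\le s_c$ the ratio is $1+\bigO(s/s_c)$; see Section \ref{sec:const}. This contains the main theorem of \cite{CC1}. It also shows that the factor $(\pi-\theta_0)^{1/2}$ in the error term stated there for $\theta_0\to\pi$ (in the arXiv version) should be $(\pi-\theta_0)^{-1/2}$.
\end{remark}

\subsection*{Application 1: the number of CUE eigenvalues on an arc}

Let $P_k$ be the probability that exactly $k$ eigenvalues of an $n\times n$ Haar unitary matrix lie on $\gamma^c$. Then $D_n(s,\theta_0,0)=\sum_ks^kP_k$, and the mean number of eigenvalues on $\gamma^c$ is $n(1-\theta_0/\pi)$.

\begin{theorem}\label{thmP}
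Fix $\epsilon>0$. As $N\to\infty$, we have $P_k=\widehat P_k\,(1+\bigO(N^{-1}))$, uniformly for $\theta_0\in(0,\pi)$ and $0\le k\le n(1-\theta_0/\pi)-\epsilon N$.
\end{theorem}

Exchanging the arcs gives the same precision for $k\ge n(1-\theta_0/\pi)+\epsilon N$. For the sine process, the case of fixed $k$ goes back to \cite{BTW}, and the leading exponential order for large $k$ was proved in \cite{HV}.

\subsection*{Application 2: sine kernel determinants}

Let $K_t$ be the operator on $L^2(-1,1)$ with kernel $\frac{\sin t(\xi-\eta)}{\pi(\xi-\eta)}$. As $n\to\infty$, $D_n(s,\pi-2t/n,0)$ tends to $\det(1-(1-s)K_t)$, and $N\to2t$. Our error terms are uniform, so they pass to this limit. Put
\[
\omega=\frac2\pi\Re\int_0^1\sqrt{\frac{m-\xi^2}{1-\xi^2}}\,d\xi,\qquad v=2t\int_{\sqrt m}^1\sqrt{\frac{\xi^2-m}{1-\xi^2}}\,d\xi,\qquad\tau=\frac{2i\Re K(m)}{K(1-m)} .
\]
By Legendre's relation, $n^2\cF\to-\frac12t^2(1-m)-\frac12vt\omega$. Hence, for $s=e^{-v}$ and $\epsilon\le m\le1/\epsilon$,
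\begin{multline}\label{sine}
\det(1-(1-s)K_t)=\mathcal B(v)\,\vartheta(t\omega|\tau)\,e^{-\frac12t^2(1-m)-\frac12vt\omega}\\
\times\frac{(\pi/2)^{1/6}}{m^{1/12}K(1-m)^{1/2}}\Big(\frac v{t(1-m)}\Big)^{1/3}\big(1+\bigO(t^{-1})\big).
\end{multline}
The values $m>1$ correspond to $s>1$; see Section \ref{sec:A}. For $m\le1-\epsilon$, the limit of \eqref{thmB} applies, with the same relative error.

This transition was first analysed heuristically by Dyson \cite{Dyson}. Bothner, Deift, Its and Krasovsky \cite{BDIK1,BDIK2} proved a formula of the type \eqref{sine} for $0<v\le2(1-\epsilon)t$. Their error term is $\bigO(t^{-1/4}\ln t)$, and in place of the explicit factor on the second line they have the exponential of an integral of a combination of $\theta$-functions. They also treated $v\ge2t-\bigO(\ln t)$, and the intermediate range is announced in \cite{BDIK3} with error $o(1)$. For $s>1$, Azimifard \cite{Az} obtained uniform asymptotics when $\ln s=\bigO(\ln t)$, while \eqref{sine} allows $\ln s=\bigO(t)$.

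\subsection*{Outline}

We do not use Riemann--Hilbert problems. In Section \ref{sec:spec}, we express $D_n(s,\theta_0,0)$ through Wronskians of solutions of a differential equation. The equation is Slepian's \cite{Slepian}. Its continuous analogue was applied to gap probabilities in \cite{dCM}, and its eigenvalues are used near $s=0$ in \cite{BDIK1}. Our relations between Wronskians are in the spirit of the exact WKB method \cite{Voros}. Section \ref{sec:eq} collects properties of $\mu$. In Section \ref{sec:wkb}, we approximate the Wronskians for non-real $b$, where no turning points occur. We then reach the real axis by a maximum principle, after dividing out the zeros with $\Gamma$-functions. In Section \ref{sec:asy}, we sum over the eigenvalues, and we add $W$ by a change of variables. This last device is due to Johansson \cite{Joh}; see also \cite{BLS}.

Throughout, $c$ and $C$ are positive constants which depend only on $\epsilon$ and on the bound for $W$, and $f\asymp g$ means $cg\le f\le Cg$. By \emph{reflection} we mean the symmetry $\theta\mapsto\pi-\theta$. It exchanges the arcs and sends $(a,b,m,x,\Omega,s)$ to $(-a,-b,1/m,-x,1-\Omega,1/s)$.

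\section{Spectral identities for Toeplitz determinants}\label{sec:spec}

Let $\lambda_k\in(0,1)$, $0\le k<n$, be the eigenvalues of the Toeplitz matrix whose symbol is the indicator $1_{\gamma^c}$. With $\ell_k=\ln\frac{\lambda_k}{1-\lambda_k}$,
\begin{equation}\label{prod}
D_n(s,\theta_0,0)=\prod_{k=0}^{n-1}\frac{1+se^{\ell_k}}{1+e^{\ell_k}} .
\end{equation}
Put $p(\theta)=\cos\theta-a$, and consider, for $b\in\mathbb C$,
\begin{equation}\label{ode}
4(pu')'+\big[n^2(\cos\theta-b)-p\big]u=0 .
\end{equation}
Primes on functions of $\theta$ or $y$ denote derivatives in that variable. Equation \eqref{ode} has the form $\mathcal Lu=n^2bu$, where
\[
\mathcal Le^{ij\theta}=\tfrac12\big[n^2-(2j+1)^2\big]e^{i(j+1)\theta}+a(4j^2+1)e^{ij\theta}+\tfrac12\big[n^2-(2j-1)^2\big]e^{i(j-1)\theta}.
\]
On the frequencies $j\in\frac{n+1}2+\mathbb Z$, this Jacobi matrix splits into the three blocks $j\le-\frac{n+1}2$, $|j|\le\frac{n-1}2$ and $j\ge\frac{n+1}2$. The middle block has simple eigenvalues $n^2b_0<\dots<n^2b_{n-1}$, with eigenfunctions $u_k$. The upper block gives a solution
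\[
\chi(\theta)=2n^{-1/2}e^{i(n+1)\theta/2}\big(1+\bigO(e^{i\theta})\big),
\]
analytic for $\Im\theta>0$, and the lower block gives $\widetilde\chi(\theta)=\chi(-\theta)$. From now on, $u$ is the solution which is analytic at $\theta_0$ with $u(\theta_0)=1$.

Put $g_0(y)=\chi(iy)$ and $g_\pi(y)=i^{-n-1}\chi(\pi+iy)$, which are real for real $b$. Write $[f,g]=p(fg'-f'g)$. We define the following entire functions of $b$:
\begin{align*}
&F_\phi=-|p(\phi)|\,g_\phi(0)g_\phi'(0)\quad(\phi=0,\pi),&&H=\frac{4\pi}{\sin\theta_0}\,p(\pi)u(\pi)u'(\pi),\\
&Z=i^{-n-1}\sqrt{\frac\pi{\sin\theta_0}}\,[u,\chi],&&\widetilde Z=i^{n+1}\sqrt{\frac\pi{\sin\theta_0}}\,[u,\widetilde\chi].
\end{align*}
Note that $\widetilde Z(b)=\overline{Z(\bar b)}$. Finally, let $b_\pm=\pm1\mp(1\mp a)/n^2$.

\begin{proposition}\label{exact}
\begin{itemize}
\item[(i)] $Z\widetilde Z=F_0+F_\pi$ and $Z^2-\widetilde Z^2=iF_\pi H$.
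\item[(ii)] All zeros of $F_0,F_\pi,H$ are real. Those of $F_\pi$ are less than $b_-$, those of $F_0$ are greater than $b_+$, and $F_0,F_\pi>0$ on $[b_-,b_+]$. The zeros of $H$ in $(-\infty,b_+]$ are $b_0,\dots,b_{n-1}$, and they lie in $(b_-,b_+)$. The moduli of $F_0,F_\pi,H$ increase with $|\Im b|$.
\item[(iii)] The function $\ell=\ln(F_0/F_\pi)$ decreases on $[b_-,b_+]$, and $\ell_k=\ell(b_k)$.
\item[(iv)] In the strip $b_-<\Re b<b_+$, the functions $Z\,\Gamma(\frac12+\frac{i\ell}{2\pi})$ and $\widetilde Z\,\Gamma(\frac12-\frac{i\ell}{2\pi})$ are analytic, and their product is $2\pi F_\pi e^{\ell/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
Evaluating at the midpoints of the arcs, we find
\begin{equation}\label{wr}
[\chi,\widetilde\chi]=-2iF_0\ \text{ on }\gamma,\qquad[\chi,\widetilde\chi]=2iF_\pi\ \text{ on }\gamma^c,
\end{equation}
\begin{equation}\label{Zpi}
Z,\ \widetilde Z=|p(\pi)|\sqrt{\pi/\sin\theta_0}\,\big(u'(\pi)g_\pi(0)\pm iu(\pi)g_\pi'(0)\big).
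\end{equation}
The second identity in (i) follows from \eqref{Zpi}. Near $\theta_0$, any solution $f$ equals $[u,f]\,u\ln(\theta-\theta_0)/p'(\theta_0)$ plus an analytic function. On the way from $\gamma^c$ to $\gamma$, the logarithm gains $i\pi$ for $\chi$ and $-i\pi$ for $\widetilde\chi$. So $[\chi,\widetilde\chi]$ changes by $-2\pi i[u,\chi][u,\widetilde\chi]/\sin\theta_0$, and \eqref{wr} gives the first identity.

Integration by parts yields
\begin{align}
&-4|p(\phi)|g_\phi'(0)\overline{g_\phi(0)}=\int_0^\infty\Big(4|p||g_\phi'|^2+\big[n^2(\cosh y-b\cos\phi)-|p|\big]|g_\phi|^2\Big)dy,\label{en1}\\
&4p(\pi)u'(\pi)\overline{u(\pi)}=\int_{\theta_0}^\pi\Big(4p|u'|^2+\big[n^2(b-\cos\theta)+p\big]|u|^2\Big)d\theta,\label{en2}
\end{align}
where $p=p(\phi+iy)$ in \eqref{en1}. The imaginary parts show that all zeros are real. The real parts give the claims on the zeros and signs of $F_0$ and $F_\pi$, and show that the zeros of $H$ exceed $b_-$. Each $u_k$ is a multiple of $u$ and is even or odd about $\pi$, so $H(b_k)=0$. Hence $b_k>b_-$, and $b_k<b_+$ by reflection.

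Now suppose that $H(b)=0$. Then $u$ is even or odd about $\pi$, so it is analytic at both ends of $\gamma^c$. Since $p$ vanishes there, $u1_{\gamma^c}$ solves \eqref{ode} in the sense of distributions. We split its Fourier series into the three blocks:
\[
u1_{\gamma^c}=u_*+c_1\chi+c_2\widetilde\chi,\qquad\mathcal Lu_*=n^2bu_* .
\]
If $u_*=0$, then $\chi$ and $\widetilde\chi$ are dependent on $\gamma$, so $F_0(b)=0$ and $b>b_+$. Otherwise $b=b_k$ for some $k$ and $u_*=\lambda_ku$. This identifies the zeros of $H$, and it labels the eigenvalues of the Toeplitz matrix. Taking Wronskians with $\chi$ on the two arcs, we get
\[
(1-\lambda_k)[u,\chi]=-2ic_2F_\pi,\qquad\lambda_k[u,\chi]=-2ic_2F_0 .
\]
Here $[u,\chi]\ne0$, because $u$ and $\chi$ belong to different blocks. Thus $\ell_k=\ell(b_k)$.

The Frobenius series at $e^{i\theta}=0$ and at $\theta_0$, followed by Gronwall's inequality, bound $F_0,F_\pi,H$ by $\exp\bigO(1+|b|^{1/2})$ for fixed $n$ and $\theta_0$. These functions are therefore products of genus zero over their real zeros. This gives the monotonicity statements in (ii) and (iii), and it shows that $\Im\ell<0$ for $\Im b>0$.

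The formula for the product in (iv) follows from (i) and Euler's reflection formula. Let $b$ lie in the upper half of the strip. Then $\Im(u'/u)(\pi)<0$ by \eqref{en2}, and $\Re(g_\pi'/g_\pi)(0)<0$ by \eqref{en1}. So $Z\ne0$ by \eqref{Zpi}. On the real axis, $Z\ne0$ by (i). Since $\Re(i\ell)\ge0$, the first function in (iv) is analytic and zero-free in the closed upper half of the strip. By the product formula, so is the second. The lower half follows by conjugation.
\end{proof}

We also need a crude bound on the smallest eigenvalues.

\begin{lemma}\label{tail}
Let $a\le0$ and $N\ge1$. For every $C_1$ there is a $C_2$ such that $\sum_{k\ge C_2N}e^{\ell_k}\le e^{-C_1N}$.
\end{lemma}

\begin{proof}
The $\lambda_k$ are the squared singular values of the restriction to $\gamma^c$ of the span of $e^{ij\theta}$, $|j|\le\frac{n-1}2$. Replace each exponential by its Taylor polynomial at $\pi$ of degree less than $k$. This gives an approximation of rank at most $k$, so $\sum_{j\ge k}\lambda_j\le CN\big((CN)^k/k!\big)^2$.
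\end{proof}

\section{Equilibrium measures}\label{sec:eq}

Let $I(\sigma)=\iint\ln|z-w|^{-1}d\sigma\,d\sigma$. By \cite[Proposition 3.1]{CC1}, for $b\le a$ the measure $\mu$ minimizes $I(\sigma)+x\sigma(\gamma^c)$ among probability measures on $S_1$. The minimum vanishes at $x=0$ and has $x$-derivative $\Omega$, so it equals $-\cF$. Then $I(\mu)=-\cF-x\Omega$ has $\Omega$-derivative $-x$, and it equals $-\ln\sin\frac{\theta_0}2$ at $b=-1$. Therefore
\begin{equation}\label{legendre}
\cE=I(\mu)=-\cF-x\Omega .
\end{equation}
Comparing real parts on $S_1$, we see that the moments $\mu_j=\int z^jd\mu$ satisfy
\begin{equation}\label{Y}
Y(z):=1+2\sum_{j\ge1}\mu_jz^j=\Big(\frac{1-2bz+z^2}{1-2az+z^2}\Big)^{1/2},\qquad\mu_1=\frac{a-b}2,\qquad[z^j]Y^2=4\mu_1\frac{\sin j\theta_0}{\sin\theta_0}\quad(j\ge1).
\end{equation}
Transporting $\mu$ by $\theta\mapsto\theta+t\sin\theta$ changes $I$ by $-t\mu_1+\bigO(t^2)$ and moves $\theta_0$ by $t\sin\theta_0$. The transported measure is a competitor in the new minimization problem, for both signs of $t$. Hence
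\begin{equation}\label{dtheta}
\partial_{\theta_0}\cF\big|_x=-\partial_{\theta_0}\cE\big|_\Omega=\frac{\mu_1}{\sin\theta_0},\qquad\partial_{\theta_0}\Omega\big|_x=\frac1{2x'\sin\theta_0},
\end{equation}
where the last formula is the $x$-derivative of the first.

We take principal branches of $\sqrt Q$. Cauchy's theorem in the half-strip $0<\Re\theta<\pi$, $\Im\theta>0$ gives
\begin{equation}\label{xline}
x=\int_0^\infty\Big(\sqrt{Q(iy)}-\sqrt{Q(\pi+iy)}\Big)dy ,
\end{equation}
and this continues $x$ to $\mathbb C\setminus((-\infty,-1]\cup[1,\infty))$. For $\Im b>0$, let $\Omega_+=\frac1\pi\int_{\theta_0}^\pi\sqrt Q\,d\theta$. Its boundary value is $\Omega+ix/\pi$ on $(-1,a)$ and $\Omega$ on $(a,1)$. Similarly,
\begin{equation}\label{other}
\frac1\pi\int_0^{\theta_0}\sqrt Q\,d\theta=1-\Omega_++\frac{ix}\pi .
\end{equation}

Define
\[
\psi=\tfrac16\ln|a-b|+\tfrac1{24}\ln(1-b^2),\qquad\cD=-\frac{3b+5a}6\,\partial_b+\frac{2(1-b^2)+b(a-b)}3\,\partial_b^2 .
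\]
By \eqref{ell} and Legendre's relation, $\Omega'x''-\Omega''x'=1/(4(a-b)(1-b^2))$. Consequently
\begin{equation}\label{key}
x'\,\cD\Omega-\Omega'\,\cD x=\psi',
\end{equation}
and the same holds for $\Omega_+$. Put
\[
q=e^{i\pi\tau}=e^{2\pi^2\,d\Omega/dx},\qquad\widetilde q=e^{-2\pi i/\tau}=e^{dx/d\Omega}.
\]
Then $\widetilde q$ is the elliptic nome of $m$ (for $m<1$), and $q$ is the square of the nome of $1-m$. Dedekind's function satisfies $\eta(\tau)^{24}=2^{-16}(2K(1-m)/\pi)^{12}m(1-m)^4$ and $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$. Up to factors independent of $b$, this gives
\begin{equation}\label{eta}
q^{1/12}\prod_{j\ge1}(1-q^{2j})\propto e^\psi|x'|^{1/2},\qquad\widetilde q^{\,1/24}\prod_{j\ge1}(1-\widetilde q^{\,j})\propto e^\psi(\Omega')^{1/2}.
\end{equation}

To obtain uniformity in $\theta_0$ we work on local scales. For $b_*\in[-1,1)$ with $m(b_*)\le1/\epsilon$, put
\[
r=(1+a)(1-b_*)\asymp\sin^2\theta_0+|a-b_*|,\qquad M=n\sqrt r\ge cN,\qquad\lambda=1+\Big|\ln\frac r{\sin^2\theta_0}\Big|=\bigO(\ln M).
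\]
Let $\DD$ be the disc $|b-b_*|<\epsilon_1r$, where $\epsilon_1$ is a small constant which we may decrease finitely many times.

\begin{lemma}\label{reg}
\begin{itemize}
\item[(A)] Let $m(b_*)\ge\epsilon$. Then $M\asymp N$, and $\xi=x/\sin\theta_0$ is conformal on $\DD$ with $|\xi'|\asymp1/r$. The functions
\[
A_0(\xi)=\frac\Omega{\sin\theta_0}-\frac\xi{\pi^2}\ln|\xi|,\qquad A_1(\xi)=\frac d{d\xi}\Big(\psi-\frac16\ln|\xi|\Big)
\]
extend analytically from the real axis, and $A_0'$, $A_1$ are bounded. For real $b$, we have $q\asymp\xi^2$ and $q\le1-c$.
\item[(B)] Let $m(b_*)\le1-\epsilon$. Then $x(b_*)\asymp\lambda\sqrt r$, and $\kappa=n\Omega$ is conformal on $\DD$ with $|\Omega'|\asymp r^{-1/2}$. The functions
\[
B_0(\kappa)=nx-\kappa\ln\kappa+\kappa-\tfrac12\ln2\pi,\qquad B_1(\kappa)=-\frac d{d\kappa}\Big(\psi-\frac1{24}\ln\kappa\Big)
\]
are analytic, also at $\kappa=0$. We have $B_0'=\ln(\widetilde q/\kappa)$, and $B_0^{(j+2)}$, $B_1^{(j)}$ are $\bigO(M^{-j-1})$ for $j\ge0$. Moreover $|\widetilde q|\le1-c$ and $d\widetilde q/d\kappa=\bigO(1/M)$. If $a\le0$, then $M\asymp N$ and $\kappa=\bigO(N)$. If $a>0$, then $M\asymp n-\kappa(b_*)$.
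\item[(C)] Let $\varsigma=\ln\tan\frac{\theta_0}2$ move in a complex disc of small fixed radius, while $x$ in case (A), or $\Omega$ in case (B), keeps its value at $b_*$. Then $b$ depends analytically on $\varsigma$ and stays in $\DD$.
\end{itemize}
\end{lemma}

\begin{proof}
In the variable $(b-b_*)/r$, the functions $m$ and $(1+a)(1-b)/r$ are bounded and analytic, and the second is bounded below. The nome of $m$ is $m$ times a function which is analytic and zero-free off $[1,\infty)$.

The function $A_0$ is the boundary value of $(\Omega_+-ix/\pi)/\sin\theta_0-\pi^{-2}\xi\ln\xi$ from $\Im b>0$, where $-\pi<\arg\xi<0$. It is real and continuous on the real axis, hence analytic. Also $2\pi^2A_0'=\ln(q/\xi^2)-2$, and $\xi$ has a simple zero at $m=1$. In case (B), $m$, $\kappa$ and $1+b$ all have a simple zero at $b=-1$. With these facts, (A) and (B) follow from \eqref{ell}, from the integrals defining $x$ and $\Omega$, and from Cauchy's estimates.

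For (C), note that $\partial_\varsigma a=-\sin^2\theta_0$. At fixed $b$, \eqref{ell} shows that $\partial_\varsigma x'=\bigO(r^{-1/2})$ in case (A), and that $\partial_\varsigma\Omega'=\bigO(\sin^2\theta_0\,|(1+a)(1-b)|^{-3/2})$ in case (B). Integrating from $a$, respectively from $-1$, we see that $x$, respectively $\Omega$, changes by $\bigO(\sqrt r\,|\Delta\varsigma|)$. Now apply Rouch\'e's theorem.
\end{proof}

\section{WKB analysis}\label{sec:wkb}

We write $\varepsilon_M$ for any quantity which is $\bigO(M^{-3+\eta})$ for every $\eta>0$. For a function $f$ of $b$, we put $\widehat f=nf+n^{-1}\cD f$.

\subsection{Non-real values of the spectral parameter}

\begin{proposition}\label{wkb}
Let $b\in\DD$ and $\Im b\ge cr$. Then $\ln F_0$ and $\ln F_\pi$ are $\bigO(M\lambda)$, and
\begin{equation}\label{wkb1}
\ell=\widehat x+\varepsilon_M,\qquad Z^2=-iF_\pi\,e^{-i\pi\widehat\Omega_+}(1+\varepsilon_M).
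\end{equation}
The bound on $\ln F_0$ holds in all of $\DD$. The bound on $\ln F_\pi$ and the formula for $\ell$ hold whenever $b\in\DD$ has distance at least $cr$ from $(-\infty,-1]$. Finally, $Z,\widetilde Z,F_\pi=e^{\bigO(M\lambda)}$ as upper bounds throughout $\DD$.
\end{proposition}

\begin{proof}
Multiplying a solution of \eqref{ode} by $\sqrt{\pm p}$ gives a solution of
\[
w''+\Big(\frac{n^2}4Q+R\Big)w=0,\qquad R=\frac{\sin^2\theta_0}{4p^2}.
\]
Put $V=\big(R+Q^{1/4}(Q^{-1/4})''\big)/Q$ and $P=\sqrt Q\,(\frac n2+\frac Vn)$. We will use the identity
\begin{equation}\label{P}
2P=n\sqrt Q+\frac1n\cD\sqrt Q+\frac1n\frac d{d\theta}\bigg[\frac{\sin\theta}{p\sqrt Q}\Big(\frac23+\frac{5(b-a)}{12(\cos\theta-b)}\Big)\bigg].
\end{equation}
To check it, multiply by $p\sqrt Q$ and compare partial fractions in $\cos\theta$.

\emph{Vertical lines.} Let $\theta=\phi+iy$ with $\phi\in\{0,\pi\}$ and $y\ge0$. The hypotheses give $|\arg Q|\le\pi-c$. Suppose first that $\phi$ is the midpoint of the shorter arc and that $y\le1$. Put $d^2=\sin^2\theta_0+y^2$. In a disc of radius $cd$ around $\theta$, we have $|Q|\asymp(r+y^2)/d^2$ and $R=\bigO(d^{-2})$. Hence $V=\bigO(1/(r+y^2))$ there, and $\Re P\ge c|P|$ on the line.

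The functions $P^{-1/2}\exp(\pm i\int P\,d\theta)$ solve the equation with potential $P^2-P^{1/2}(P^{-1/2})''$. By Cauchy's estimates, this potential differs from $\frac{n^2}4Q+R$ by $\Delta=\bigO(M^{-2}d^{-2})$. On the other line the same is true with $d=1$ and $|Q|\asymp1$. For $y\ge1$ we have $V=\bigO(e^{-y})$ and $\Delta=\bigO(n^{-2}e^{-y})$ on both lines. Altogether,
\[
\int_0^\infty\Big|\frac\Delta P\Big|\,dy\le\frac C{nM^2}\bigg(1+\int_0^1\frac{dy}{d\sqrt{r+y^2}}\bigg)=\bigO(M^{-3}\lambda).
\]
By the Liouville--Green theorem \cite[Chapter 6, \S11]{Olver}, this integral bounds the relative error in the recessive solution and in its derivative. Using the normalization of $\chi$ and $P'(\phi)=0$, we obtain
\begin{equation}\label{Fas}
F_\phi=(1+\varepsilon_M)\exp\int_0^\infty\big(2P(\phi+iy)-n\big)dy,\qquad\frac{g_\phi'(0)}{g_\phi(0)}=-P(\phi)(1+\varepsilon_M).
\end{equation}
The exponent is $\bigO(M\lambda)$. The bracket in \eqref{P} vanishes at $\theta=0$ and $\theta=\pi$, and it has the same limit at infinity on both lines. So \eqref{xline} gives $\ell=\widehat x+\varepsilon_M$.

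\emph{The shorter arc.} Let $a\le0$ and $\theta\in[\theta_0,\pi]$. Here $|\cos\theta-b|\asymp r$ and $c\le\arg\sqrt Q\le\frac\pi2$. Put $\zeta=\int_{\theta_0}^\theta\sqrt Q\,d\theta$, so that $|\zeta(\pi)|\asymp\sqrt r$. As a function of $\zeta$, $Q^{1/4}w$ solves the equation with potential $\frac{n^2}4+V$. Since $\zeta^2$ is a local coordinate at $\theta_0$, we have $V=\frac1{4\zeta^2}+V_1$, with $V_1$ even and analytic. Rescaling $\pi-\theta$ by $\pi-\theta_0$ and $\zeta$ by $\sqrt r$ shows that $V_1=\bigO(1/r)$ within a distance $c\sqrt r$ of the path.

We make a second Liouville transformation, to the variable $\widetilde\zeta=\zeta+2n^{-2}\int_0^\zeta V_1\,d\zeta$. The potential becomes
\[
\frac{n^2}4+\frac1{4\widetilde\zeta^{\,2}}+\bigO(M^{-2}r^{-1}).
\]
Without the last term, the regular solution is $w_0=\widetilde\zeta^{1/2}J_0(n\widetilde\zeta/2)$. Along the path, $J_0$ has no zeros and $\Im\widetilde\zeta$ increases at a rate comparable to arc length. Therefore the kernel $w_0(\zeta_1)^2\int_{\zeta_1}^{\zeta_2}w_0^{-2}$ of the Volterra equation for the ratio of the exact solution to $w_0$ is $\bigO(1/n)$. The condition $u(\theta_0)=1$ then gives
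\[
\sqrt{|p|}\,u=\big(\tfrac12\sin\theta_0\big)^{1/2}\big(\widetilde\zeta/\widetilde\zeta'\big)^{1/2}J_0(n\widetilde\zeta/2)\,\big(1+\bigO(M^{-3})\big),
\]
and at $\theta=\pi$ the derivative has the same relative error. We now insert Hankel's expansion
\[
z^{1/2}J_0(z)=\frac{1+\bigO(z^{-3})}{\sqrt{2\pi\Theta'(z)}}\,e^{-i\Theta(z)},\qquad\Theta(z)=z-\frac\pi4-\frac1{8z},
\]
which is valid, and may be differentiated, in our sector. The result is
\[
\frac{u'(\pi)}{u(\pi)}=-iP(\pi)(1+\varepsilon_M),\qquad H=-(1+\varepsilon_M)\exp\Big(-2i\;{\rm f.p.}\!\int_{\theta_0}^\pi P\,d\theta\Big).
\]
The finite part is half the integral over a loop around $\theta_0$ based at $\pi$, because only half-integer powers of $\theta-\theta_0$ occur. By \eqref{P}, the exponent is $-i\pi\widehat\Omega_+$. By \eqref{Zpi} and \eqref{Fas}, $\widetilde Z/Z=\varepsilon_M$. So $Z^2=iF_\pi H(1+\varepsilon_M)$, which is \eqref{wkb1}.

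If $a>0$, we evaluate $[u,\chi]$ and $[u,\widetilde\chi]$ at $\theta=0$ instead, and do the same computation on $[0,\theta_0]$, where $\Im\sqrt Q<0$. It gives $\widetilde Z/Z=\varepsilon_M$ and
\[
Z^2=(-1)^{n+1}iF_0\exp\Big(i(n+n^{-1}\cD)\int_0^{\theta_0}\sqrt Q\,d\theta\Big)(1+\varepsilon_M).
\]
By \eqref{other}, this is again \eqref{wkb1}.

We have now bounded $F_\pi$ and $F_\pi H$ by $e^{CM\lambda}$ on a horizontal segment above $\DD$. By Proposition \ref{exact}(ii), these bounds hold in $\DD$. By Proposition \ref{exact}(i), they imply the bounds for $Z$ and $\widetilde Z$.
\end{proof}

\subsection{Continuation to the real axis}

\begin{lemma}\label{fill}
Let $\Psi=\Psi_M$ be analytic and zero-free in the unit disc, with $\ln|\Psi|\le M^C$. Suppose that $\Psi=1+\varepsilon_M$ on each compact subset which avoids the real axis. Then $\Psi=1+\varepsilon_M$ on each compact subset of the disc.
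\end{lemma}

\begin{proof}
By the Borel--Carath\'eodory inequality, $\Psi'/\Psi=\bigO(M^C)$ on compact subsets. The subharmonic function $\ln|\Psi'/\Psi|$ is bounded by its Poisson integral over a circle centered at $0$. On this circle it is at most $C\ln M+\bigO(1)$ on two arcs of arbitrarily small fixed length, and at most $(-3+\eta)\ln M+\bigO(1)$ elsewhere. Hence $\Psi'/\Psi=\varepsilon_M$ inside. Now integrate from a non-real point.
\end{proof}

We define the counting function $\kappa(b)$, continuous on $[b_-,b_+]$ and so far determined modulo $2$, by
\[
Z/\widetilde Z=-ie^{-i\pi\kappa}.
\]
Then $F_\pi H=0$ exactly when $\kappa\in\mathbb Z+\frac12$. Put
\[
\mathfrak g(\ell)=\frac1{\pi i}\ln\frac{\Gamma(\frac12+\frac{i\ell}{2\pi})}{\Gamma(\frac12-\frac{i\ell}{2\pi})},\qquad\mathcal K(\ell)=-\frac\ell{\pi^2}\Big(\ln\frac N{2\pi}-1\Big)+NA_0\Big(\frac\ell N\Big)+\frac1NA_1\Big(\frac\ell N\Big),
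\]
with $\mathfrak g(0)=0$.

\begin{proposition}\label{eig}
We can normalize $\kappa$ so that the following holds for large $N$. On the part of $[b_-,b_+]$ where $m\le1/\epsilon$, $\kappa$ is increasing and $\kappa(b_k)=k+\frac12$. In case (A), $\ell$ is a conformal coordinate on $\DD$, $\kappa-\mathfrak g(\ell)$ is analytic, and
\begin{equation}\label{eigA}
\kappa=\mathfrak g(\ell)+\mathcal K(\ell)+\varepsilon_M .
\end{equation}
In case (B), for $b_k\in\DD$,
\begin{equation}\label{eigB}
\ell_k=\ln k!+B_0(k+\tfrac12)+B_1(k+\tfrac12)+\varepsilon_M .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Case (B).} On the line $\Im b=\epsilon_1r$ above $\DD$, we have $|F_\pi/F_0|\le e^{-cM\lambda}$, by \eqref{wkb1} and Lemma \ref{reg}. Below this line $|F_\pi|$ decreases, while $\ln F_0$ varies by $\bigO(\epsilon_1M\lambda)$. For small $\epsilon_1$, it follows that $|F_\pi/F_0|\le e^{-cM}$ in $\DD$. So $Z$ and $\widetilde Z$ have no zeros there.

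The function
\[
\Psi=ie^{i\pi\widehat\Omega}Z/\widetilde Z=ie^{i\pi\widehat\Omega}Z^2/(F_0+F_\pi)
\]
equals $1+\varepsilon_M$ for $\Im b\ge cr$, by \eqref{wkb1} and $\Omega_+=\Omega+ix/\pi$. The same holds for $\Im b\le-cr$, since $|\Psi|=1$ on the real axis. Lemma \ref{fill} gives
\begin{equation}\label{kap}
\kappa=\widehat\Omega+\varepsilon_M\qquad\text{in }\DD .
\end{equation}
We normalize $\kappa$ by this formula in the disc centered at $-1$. By continuity, the same normalization holds in all discs of type (B). In particular, $\kappa$ is conformal, it increases along the real axis, and $\kappa(b_-)=\bigO(1/M)$. By Proposition \ref{exact}(ii), $\kappa(b_k)=k+\frac12$, and the zeros of $F_\pi$ near $-1$ are simple and lie exactly at $\kappa=-\frac12,-\frac32,\dots$

Wherever the formula for $\ell$ in \eqref{wkb1} holds, we eliminate $b$ between it and \eqref{kap}. By \eqref{key}, this gives $\ell=nx-d\psi/d\kappa+\varepsilon_M$, where $x$ and $\psi$ are evaluated at $\Omega=\kappa/n$. At such points $|\kappa|\ge cM$ and $|\arg\kappa|\le\pi-c$. Stirling's formula
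\begin{equation}\label{stirling}
\ln\Gamma(z+\tfrac12)=z\ln z-z+\tfrac12\ln2\pi-\tfrac1{24z}+\bigO(z^{-3})
\end{equation}
therefore gives
\[
\Psi_1:=\frac{F_\pi}{F_0}\,\Gamma(\kappa+\tfrac12)\,e^{B_0(\kappa)+B_1(\kappa)}=1+\varepsilon_M .
\]
This proves \eqref{eigB} away from $b=-1$. In the disc centered at $-1$, $\Psi_1$ is analytic and zero-free, because the poles of $\Gamma$ cancel the zeros of $F_\pi$. We have $\ln|\Psi_1|\le M^2$ on a circle which avoids these poles, and hence inside it. Lemma \ref{fill} completes the proof of \eqref{eigB}.

\emph{Case (A).} Here $\ell=\widehat x+\varepsilon_M$ in all of $\DD$, so $\ell$ is conformal. By Proposition \ref{exact}(iv),
\[
\Psi_2:=e^{i\pi(\mathcal K+\mathfrak g-\kappa)}=\frac{iZ^2\,\Gamma(\frac12+\frac{i\ell}{2\pi})^2}{2\pi F_\pi e^{\ell/2}}\,e^{i\pi\mathcal K(\ell)}
\]
is analytic and zero-free. It is unimodular on the real axis, and $\ln|\Psi_2|\le M^2$ as before. For $\Im b\ge cr$, \eqref{wkb1} and \eqref{stirling} give
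\[
\frac{iZ^2\,\Gamma(\frac12+\frac{i\ell}{2\pi})^2}{2\pi F_\pi e^{\ell/2}}=\exp\bigg(-i\pi\Big[\widehat\Omega_+-\frac{i\ell}\pi-\frac\ell{\pi^2}\Big(\ln\frac\ell{2\pi}-1\Big)-\frac1{6\ell}\Big]+\varepsilon_M\bigg).
\]
By \eqref{key}, $\widehat\Omega_+=n\Omega_++n^{-1}d\psi/dx+\varepsilon_M$, where the right side is evaluated at $x=\ell/n$. So the square bracket equals $\mathcal K(\ell)+\varepsilon_M$, and Lemma \ref{fill} gives \eqref{eigA} modulo $2$. At $m=\frac12$, both \eqref{eigA} and \eqref{kap} read $\kappa=n\Omega+\bigO(1/N)$, so the normalizations agree.

Finally, $d\kappa/d\ell\le\pi^{-2}\ln\big(C(1+|\ell|)/N\big)$ for real $\ell$, and $d\kappa/d\ell=d\Omega/dx+\bigO(1/N)$ for $|\ell|\ge cN$. Thus $d\kappa/d\ell\le-c$. So $\kappa$ increases with $b$, and $\kappa(b_k)=k+\frac12$ throughout.
\end{proof}

\section{Asymptotics for $D_n(s,\theta_0,W)$}\label{sec:asy}

We use Proposition \ref{eig} with a smaller value of $\epsilon$ than in the theorems.

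\subsection{Proof of Theorem \ref{main}(a) for $W=0$}\label{sec:A}

We prove \eqref{thmA} for $\epsilon\le m\le1/\epsilon$, so $v$ may have either sign. The statement is invariant under reflection, and we may assume that $a\le0$. Then $\kappa=\bigO(N)$.

Put $\varphi(\ell)=\ln\frac{1+e^{\ell-v}}{1+e^\ell}$ and $U=[\min(v,0)-cN,\ \max(v,0)+cN]$. For $\ell\in U$, the number of $k$ with $\ell_k>\ell$ is $\lfloor\kappa+\frac12\rfloor$ almost everywhere. By \eqref{prod} and Lemma \ref{tail},
\begin{equation}\label{split}
\ln D_n=\int_U\varphi'\,\kappa\,d\ell+\frac1\pi\Im\int_U\varphi'\,\ln\big(1+e^{-2\pi i\kappa}\big)d\ell+\bigO(e^{-cN}).
\end{equation}

\emph{The first integral.} We have $\varphi'(\ell)=-\int_0^v\Lambda(\ell-t)\,dt$, where $\Lambda(t)=1/(4\cosh^2\frac t2)$. This is a probability density with variance $\pi^2/3$ and Fourier transform $\pi k/\sinh\pi k$. Gauss's integral for the digamma function gives
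\begin{align*}
\mathfrak g'(\ell)&=\frac1{\pi^2}\int_0^\infty\Big(\frac{e^{-t}}t-\frac{\cos(t\ell/2\pi)}{2\sinh(t/2)}\Big)dt,\\
(\ln G)''(1+z)&=\int_0^\infty\Big(\frac{e^{-t}}t-\frac{te^{-zt}}{4\sinh^2(t/2)}\Big)dt .
\end{align*}
Since $\mathfrak g$ is odd, it follows that $(\Lambda*\mathfrak g)(v)=-\frac d{dv}\,4\ln|G(1+\frac{iv}{2\pi})|$. By Taylor's formula, $\Lambda*\mathcal K=\mathcal K+\frac{\pi^2}{6N}A_0''+\bigO(N^{-3})$; the contribution from outside $U$ is exponentially small. We insert \eqref{eigA} and the definitions of $A_0$ and $A_1$, and obtain
\begin{equation}\label{smooth}
\int_U\varphi'\,\kappa\,d\ell=n^2\cF+\ln\mathcal B(v)-\Big[\psi-\tfrac13\ln|x|+\tfrac1{12}\ln q\Big]_{x=0}^{x=v/n}+\bigO(N^{-3/2}).
\end{equation}

\emph{The second integral.} Let $T\in2\pi\mathbb Z$ with $T\asymp\ln^2N$. For $\Re\ell\in U$ and $0\le y=\Im\ell\le T$, the function $e^{-2\pi i\kappa}$ is analytic. It vanishes at $\ell=i\pi,3i\pi,\dots$, and it satisfies
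\begin{equation}\label{decay}
|e^{-2\pi i\kappa}|\le\min\Big\{\big(C(1+|\ell|)/N\big)^{2y/\pi},\ e^{-cy}\Big\}.
\end{equation}
The first bound follows from \eqref{eigA} and from the inequality
\[
\big|\Gamma(\tfrac12+z)/\Gamma(\tfrac12-z)\big|\le\big(C(1+|z|)\big)^{2\Re z},\qquad\Re z\ge0,
\]
which is a consequence of Stirling's formula. It implies the second bound when $|\ell|\le cN$. For larger $|\ell|$, the second bound follows from $\Re\,d\kappa/d\ell\le-c$.

We move the contour up to $\Im\ell=T$. The top and the vertical sides contribute $\bigO(N^{-2})$. Put $y_j=(2j+1)\pi$. The function $\varphi'$ has residues $1$ at $v+iy_j$ and $-1$ at $iy_j$, and the logarithm vanishes at the latter points. So the second term of \eqref{split} equals
\[
2\sum_{0<y_j<T}\ln\big|1+e^{-2\pi i\kappa(v+iy_j)}\big|+\bigO(N^{-2}).
\]
We claim that, up to $\bigO(1/N)$, this is
\begin{equation}\label{osc}
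2\sum_{j\ge0}\ln\big|1+q^{2j+1}e^{-2\pi in\Omega}\big|=\ln\vartheta(n\Omega|\tau)-\sum_{j\ge1}\ln(1-q^{2j}),
\end{equation}
where the equality is Jacobi's triple product. If $|v|\le\sqrt N$, both sums are $\bigO(1/N)$, by \eqref{decay} and $q\asymp(v/N)^2$. If $|v|>\sqrt N$, then \eqref{eigA} and \eqref{stirling} give
\[
\kappa(v+iy)=n\Omega+iy\,\frac{d\Omega}{dx}+\bigO\Big(\frac{1+y^2}{|v|}\Big).
\]
So the two sums differ by $\bigO(q/|v|)=\bigO(1/N)$, and the claim follows.

Add \eqref{smooth} and \eqref{osc}, and apply \eqref{eta}. The terms other than $n^2\cF+\ln\mathcal B+\ln\vartheta$ combine to
\[
\Big[\tfrac13\ln|x|-2\psi-\tfrac12\ln|x'|\Big]_{x=0}^{x=v/n}.
\]
At $x=0$ we have $x/(a-b)=|x'|=\pi/(2\sin\theta_0)$, so the bracket equals $-\frac16\ln\frac\pi2$ there. This gives \eqref{Cn}. \qed

\subsection{Proof of Theorem \ref{thmP} up to a constant}

The range of $k$ in Theorem \ref{thmP} corresponds to case (B). Let $M$ and $\widetilde q$ refer to the point $n\Omega=k$, and put $S_k=\ell_0+\dots+\ell_{k-1}$. By \eqref{prod}, $P_k/P_0$ is the $k$-th elementary symmetric function of the numbers $e^{\ell_j}$.

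Let $k_1=k+\lfloor cM\rfloor$. Put $q_j=e^{\ell_{j+1}-\ell_j}$ for $0\le j\le k_1-2$, and $q_j=0$ for all other integers $j$. By \eqref{eigB}, in the first range $q_j$ equals the value of $\widetilde q$ at $\kappa=j+1$, up to a factor $1+\bigO(M^{-2})$. Since $\widetilde q$ vanishes at $\kappa=0$, Lemma \ref{reg} gives
\[
q_j\le1-c,\qquad|q_j-\widetilde q|\le C(1+|j-k|)/M\qquad\text{for all }j\in\mathbb Z .
\]
We encode the $k$-element subsets of $\{0,\dots,k_1-1\}$ by Young diagrams $\mathsf Y$. Their total contribution to $P_k/P_0$ is
\[
e^{S_k}\sum_{\mathsf Y}\prod_{(i,j)\in\mathsf Y}q_{k-1+j-i}=e^{S_k}\Big(\sum_{\mathsf Y}\widetilde q^{\,|\mathsf Y|}+\bigO(M^{-1})\Big)=\frac{e^{S_k}(1+\bigO(M^{-1}))}{\prod_{j\ge1}(1-\widetilde q^{\,j})}.
\]
Here the sums run over all diagrams, and the error for a single diagram is at most $C|\mathsf Y|^2(1-c)^{|\mathsf Y|-1}/M$.

The remaining subsets contribute at most $Ce^{S_k}\sum_{i\ge1}\big(e^{-\ell_k}\sum_{j\ge k_1}e^{\ell_j}\big)^i$. The inner sum is $\bigO(Me^{\ell_{k_1}})$. Indeed, for $a>0$ it has $\bigO(M)$ terms, and for $a\le0$ we use Lemma \ref{tail} and $\ell_{k_1}>0$. As $\ell_k-\ell_{k_1}\ge cM$, this contribution is negligible.

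We sum \eqref{eigB} by the midpoint rule. By the last assertions of Lemma \ref{reg}(B), the errors add up to $\bigO(N^{-3/2})$, so
\[
S_k=\ln G(k+1)+\int_0^k(B_0+B_1)\,d\kappa-\tfrac1{24}\big[B_0'\big]_0^k+\bigO(N^{-3/2}).
\]
Inserting the definitions of $B_0$ and $B_1$ and using \eqref{eta}, we find
\[
\ln\frac{P_k}{P_0}=\ln\frac{G(k+1)e^{3k^2/4}}{(2\pi)^{k/2}k^{k^2/2}}+\Big[-n^2\cE-2\psi-\tfrac12\ln\Omega'+\tfrac1{12}\ln\kappa\Big]_{\kappa=0}^{\kappa=k}+\bigO(N^{-1}).
\]
In other words,
\begin{equation}\label{cn}
P_k=c_n\widehat P_k\,(1+\bigO(N^{-1})),\qquad c_n=P_0/\widehat P_0 .
\end{equation}

\subsection{The constant, and Theorem \ref{main}(b) for $W=0$}\label{sec:const}

Let $s>0$ be such that $m\le1-\epsilon$. The function $k\mapsto n^2\cE|_{\Omega=k/n}+kv$ has second derivative $-\ln\widetilde q\ge c$, and its minimum on $k\ge0$ is at $k=n\Omega$. The ratio of the other factors in \eqref{Pk} at $k$ and $k'$ is polynomially bounded in $|k-k'|$. Hence, in the range of \eqref{cn},
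\begin{equation}\label{gauss}
s^k\widehat P_k\le Ce^{-c(k-n\Omega)^2}\max_js^j\widehat P_j .
\end{equation}
The polynomial \eqref{prod} has only real zeros, so the sequence $s^kP_k$ is log-concave. The terms beyond the range of \eqref{cn} therefore decay geometrically and are negligible. This proves \eqref{thmB} for $W=0$, up to the factor $c_n$.

To determine $c_n$, choose $s$ such that $m=\frac12$. Stirling's formula for $G$ gives
\[
\frac{G(k+1)e^{3k^2/4}}{(2\pi)^{k/2}k^{k^2/2}}=e^{\zeta'(-1)}k^{-1/12}\big(1+\bigO(k^{-2})\big),\qquad\mathcal B(v)=e^{4\zeta'(-1)}\Big(\frac{2\pi}v\Big)^{1/3}\big(1+\bigO(v^{-2})\big).
\]
We expand $\cE$ around $\Omega$, and use \eqref{legendre} and Poisson summation. Up to factors $1+\bigO(1/N)$,
\[
\sum_ks^k\widehat P_k=\frac{e^{4\zeta'(-1)+n^2\cF}\sum_{k\in\mathbb Z}\widetilde q^{\,(k-n\Omega)^2/2}}{(2n(a-b))^{1/3}(1-b^2)^{1/12}\sqrt{\Omega'}}=\frac{\sqrt{2\pi}\,e^{4\zeta'(-1)+n^2\cF}\,\vartheta(n\Omega|\tau)}{(2n(a-b))^{1/3}(1-b^2)^{1/12}|x'|^{1/2}}=\mathcal C_n\vartheta(n\Omega|\tau).
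\]
Comparison with Section \ref{sec:A} gives $c_n=1+\bigO(1/N)$. This completes the proofs of Theorem \ref{thmP}, and of Theorem \ref{main} for $W=0$. \qed

\medskip
We can also verify Remark \ref{threshold}. At $\kappa=0$ we have $\widetilde q/\kappa=\sin^2\frac{\theta_0}2/(8n\cos\frac{\theta_0}2)$. So \eqref{eigB} gives $e^{\ell_0}=s_c^{-1}(1+\bigO(1/N))$. The estimates of the previous subsection give $\sum_{k\ge1}e^{\ell_k}=\bigO(e^{\ell_0}/N)$, and the claim for $W=0$ follows from \eqref{prod}. For general $W$ and $s\le s_c$, Heine's multiple integral shows that
\[
|D_n(s,\theta_0,W)-D_n(0,\theta_0,W)|\le(s/s_c)\,D_n(s_c,\theta_0,\Re W).
\]
Since $n\Omega=\bigO(1)$ at $s=s_c$, Theorem \ref{main}(b), proved below, bounds the last determinant by $C|D_n(0,\theta_0,W)|$.

\subsection{Extension to general $W$}

We will show that the factor $e^W$ has the same effect as a shift of $\theta_0$ by $\delta/n$.

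\emph{Step 1: shifting $\theta_0$.} Let $\delta=\bigO(\sin\theta_0)$ be real. Replacing $\theta_0$ by $\theta_0+\delta/n$ changes $\varsigma$ by $\bigO(1/n)$. We apply the results for $W=0$ and use Lemma \ref{reg}(C) and Cauchy's estimates. The algebraic factors in \eqref{Cn} and \eqref{Pk} change by $1+\bigO(1/n)$, and $q$ changes by $\bigO(1/n)$. By \eqref{dtheta}, the third $\varsigma$-derivatives of $\cF$ and $\cE$ are bounded. In case (a), Taylor's formula and \eqref{dtheta} give
\begin{equation}\label{shA}
D_n\Big(s,\theta_0+\frac\delta n,0\Big)=\mathcal C_n\,e^{\frac{n\delta\mu_1}{\sin\theta_0}+\frac{\delta^2}2\partial_{\theta_0}^2\cF}\,\vartheta\Big(n\Omega+\frac\delta{2x'\sin\theta_0}\,\Big|\,\tau\Big)\big(1+\bigO(N^{-1})\big).
\end{equation}
In case (b) we expand each $\widehat P_k$ in the same way. The value of $b$ in $\widehat P_k$ differs from the value attached to $s$ by $(k-n\Omega)/(n\Omega')+\bigO((k-n\Omega)^2/n^2)$. Summing the errors with \eqref{gauss}, we get
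\begin{equation}\label{shB}
D_n\Big(s,\theta_0+\frac\delta n,0\Big)=e^{\frac{n\delta\mu_1}{\sin\theta_0}-\frac{\delta^2}2\partial_{\theta_0}^2\cE}\sum_ks^k\widehat P_k\,e^{-\frac{\delta(k-n\Omega)}{2\Omega'\sin\theta_0}}\big(1+\bigO(N^{-1})\big).
\end{equation}

\emph{Step 2: a change of variables.} For real $W$, let $\EE_W$ be the expectation for the probability density proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2\prod_jf(e^{i\theta_j})$, where $1\le j,k\le n$. Let $h$ be any real periodic $C^1$ function. Put $\Phi(\theta)=\theta+h(\theta)/n$ and $\delta_h=\frac12(h(\theta_0)-h(-\theta_0))$. Substituting $\Phi$ in Heine's integral and using rotation invariance, we obtain
\begin{equation}\label{transport}
\frac{D_n(s,\theta_0+\delta_h/n,0)}{D_n(s,\theta_0,0)}=\EE_0\exp\sum_{j,k=1}^n\ln\frac{\sin\frac12(\Phi(\theta_j)-\Phi(\theta_k))}{\sin\frac12(\theta_j-\theta_k)},
\end{equation}
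where the diagonal terms are $\ln\Phi'(\theta_j)$. Each logarithm equals $L_h/n-\widetilde L_h/(2n^2)+\bigO(n^{-3})$, with
\[
L_h(\theta,\phi)=\frac{h(\theta)-h(\phi)}{2\tan\frac{\theta-\phi}2},\qquad\widetilde L_h(\theta,\phi)=L_h^2+\frac{(h(\theta)-h(\phi))^2}4=\bigg(\frac{h(\theta)-h(\phi)}{2\sin\frac{\theta-\phi}2}\bigg)^2 .
\]
Write $z=e^{i\theta}$ and $w=e^{i\phi}$. For $h=z^j$ with $j\ge1$, we have $L_h=\frac i2(z+w)\frac{z^j-w^j}{z-w}$. Hence
\begin{equation}\label{L}
2\int L_h\,d\mu(\phi)=i\Big(z^j+2\sum_{l=1}^{j-1}\mu_lz^{j-l}+\mu_j\Big),\qquad\iint L_h\,d\mu\,d\mu=\frac i4[z^j]Y^2=\frac{\delta_h\,\mu_1}{\sin\theta_0},
\end{equation}
by \eqref{Y}. By linearity and conjugation, $\iint L_h\,d\mu\,d\mu=\delta_h\mu_1/\sin\theta_0$ for all smooth $h$.

\emph{Step 3: concentration.} Let $p_j=\sum_{k=1}^ne^{ij\theta_k}$. For any weight on the circle, the variance of $p_j$ is $\|(1-\Pi)z^j\Pi\|_{HS}^2$, where $\Pi$ projects onto the polynomials of degree less than $n$. This operator is a contraction of rank at most $|j|$, so
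\begin{equation}\label{var}
{\rm Var}\,p_j\le|j| ;
\end{equation}
compare \cite{BD}. We claim that
\begin{equation}\label{mean}
\EE_0\,p_j=n\mu_j+\bigO(j^2).
\end{equation}
Write $\EE_0\,p_j=n\mu_j^*$, which is real by symmetry, and put $Y^*=1+2\sum_{j\ge1}\mu_j^*z^j$. For $h=\pm\sin\theta$, the exponent in \eqref{transport} is $\pm\Re p_1+\bigO(1)$. By Step 1, the left side is $e^{\pm n\mu_1+\bigO(1)}$. Jensen's inequality gives $\mu_1^*=\mu_1+\bigO(1/n)$.

Differentiating \eqref{transport} at $h=0$ gives $\delta_h\,\partial_{\theta_0}\ln D_n=\EE_0\sum_{j,k}L_h(\theta_j,\theta_k)$. We apply this to $h=z^j$ and to $h=z$, and use \eqref{var}:
\[
[z^j](Y^*)^2=4\mu_1^*\frac{\sin j\theta_0}{\sin\theta_0}+\bigO(j^2/n^2).
\]
So $[z^j]\big((Y^*)^2-Y^2\big)=\bigO(j/n)$ for $j\le n$. The function $2/(Y^*+Y)$ has positive real part in the unit disc and equals $1$ at the origin, so its Taylor coefficients are bounded by $2$. This proves \eqref{mean} for $j\le n$, and for $j>n$ the claim is trivial.

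The bound \eqref{var} holds for every weight. Applying it along $tW$, $0\le t\le1$, we see that \eqref{mean} holds for $\EE_W$ too. Applying it to exponential tilts of the weight, we see that $\Re p_j$ and $\Im p_j$ are sub-Gaussian with variance at most $|j|$. Thus $\nu_j=p_j-n\mu_j$ satisfies
\begin{equation}\label{subg}
\EE_W\exp\big(c|\nu_j|^2/j^4\big)\le2,\qquad j\ne0 .
\end{equation}

\emph{Step 4: real $W$.} Now let $h$ be given by \eqref{h}. Since $\sum\rho_lz^l=1/Y$, the first formula in \eqref{L} shows that $2\int L_h\,d\mu(\phi)=W+{\rm const}$. As $\Re(1/Y)>0$, we have $|\rho_l|\le2$, so that
\[
\sum|j|^5|h_j|\le C\sum|j|^6|W_j|\le C .
\]
In particular $\delta=\bigO(\sin\theta_0)$. The Fourier coefficients of $L_h$ and $\widetilde L_h$ are summable against the weight $(1+|j|+|l|)^4$. Moreover, $\partial_bY=-z/((1-2az+z^2)Y)$ implies that
\begin{equation}\label{delta}
\delta=-2\sin\theta_0\,\av W' .
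\end{equation}
We write the counting measure of the points $\theta_j$ as $n\mu+\nu$, where $\nu$ has mass zero and moments $\nu_j$. The exponent in \eqref{transport} becomes
\[
\frac{n\delta\mu_1}{\sin\theta_0}+\sum_{j=1}^nW(e^{i\theta_j})-n\av W-\frac\Sigma2+\mathcal R,
\]
with
\[
\mathcal R=\frac1n\iint L_h\,d\nu\,d\nu-\frac1n\iint\widetilde L_h\,d\mu\,d\nu-\frac1{2n^2}\iint\widetilde L_h\,d\nu\,d\nu+\bigO(n^{-1}).
\]
Hence $n|\mathcal R|\le C\big(1+\sum_{j\ne0}c_j|\nu_j|^2/j^4\big)$, for some deterministic $c_j\ge0$ with $\sum c_j=1$. By \eqref{subg} and convexity, $\EE_We^{\mathcal R}=1+\bigO(1/n)$. Therefore
\[
D_n(s,\theta_0,W)=D_n\Big(s,\theta_0+\frac\delta n,0\Big)\exp\Big(n\av W-\frac{n\delta\mu_1}{\sin\theta_0}+\frac\Sigma2+\bigO(n^{-1})\Big).
\]
Together with \eqref{shA}, \eqref{shB} and \eqref{delta}, this proves Theorem \ref{main} for real $W$.

\emph{Step 5: complex $W$.} Put $W^{(t)}=\Re W+t\Im W$. Consider the difference between $D_n(s,\theta_0,W^{(t)})$ and the main term of \eqref{thmA} or \eqref{thmB}, divided by $e^{n\av{W^{(t)}}}D_n(s,\theta_0,0)$. This is an entire function of $t$. For each fixed $t_0$, it is $\bigO(1/N)$ on $[-t_0,t_0]$. It is also bounded for $|t|\le t_0$. For the determinant this follows from $|D_n(s,\theta_0,W^{(t)})|\le D_n(s,\theta_0,W^{(\Re t)})$, and for the main terms from $q\le1-c$ and \eqref{gauss}. In the upper half-disc of radius $t_0$, the harmonic measure of the diameter at $t=i$ exceeds $1-\epsilon$ if $t_0$ is large. By the two-constants theorem, the function is $\bigO(N^{-1+\epsilon})$ at $t=i$. This completes the proof of Theorem \ref{main}. \qed

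\end{document}
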